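\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\btO}{\overline{\tilde{\Omega}}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}

\title[Second boundary conditions without uniform convexity]
{On the second boundary value problem for Lagrangian mean curvature flow without uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

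\begin{document}

\begin{abstract}
We study Lagrangian mean curvature flow with prescribed gradient image. For any two bounded convex domains, and any convex initial function with gradient in the closure of the target, the flow has a unique solution, and it converges exponentially to a minimal Lagrangian diffeomorphism. For smooth domains the solution is smooth up to the boundary as soon as one of them is uniformly convex. In dimension $n\geq3$ this hypothesis cannot be dropped: we construct two strictly convex domains with $C^\infty$ boundary whose minimal Lagrangian diffeomorphism is not H\"older continuous.
\end{abstract}

\maketitle

\section{Introduction}

Lagrangian mean curvature flow is a natural way to produce minimal Lagrangian submanifolds, and it behaves particularly well for gradient graphs of convex functions. The periodic case was treated by K. Smoczyk and M.T. Wang \cite{SW}, and entire graphs by A. Chau, J.Y. Chen and Y. Yuan \cite{CCY}. Here we are concerned with graphs which have a boundary.

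Let $\Omega,\tO$ be bounded convex domains in $\R^n$, $n\ge2$, and let $\lambda_1\le\dots\le\lambda_n$ denote the eigenvalues of $D^2u$. When both domains are smooth and uniformly convex, S. Brendle and M. Warren \cite{BW} found a constant $c_\infty$ and a uniformly convex function, smooth up to the boundary, with
\begin{equation}\label{ell}
\left\{\begin{aligned}\textstyle\sum_{i=1}^n\arctan\lambda_i&=c_\infty,&&x\in\Omega,\\ Du(\Omega)&=\tO.\end{aligned}\right.
\end{equation}
The graph of $Du$ is then a minimal Lagrangian submanifold of $\R^n\times\R^n$.

We first recall the parabolic approach to such problems. Flows of Monge--Amp\`ere type with the second boundary condition were studied by O.C. Schn\"urer and K. Smoczyk \cite{SS} and by J. Kitagawa \cite{K}, and F. Abedin and J. Kitagawa \cite{AK} proved exponential convergence of the optimal transport flow. R.L. Huang \cite{H} considered
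\begin{equation}\label{flow}
\left\{\begin{aligned}\frac{\partial u}{\partial t}&=\textstyle\sum_{i=1}^n\arctan\lambda_i,&&t>0,\quad x\in\Omega,\\
Du(\Omega)&=\tO,&&t>0,\\
u&=u_0,&&t=0,\quad x\in\Omega.\end{aligned}\right.
\end{equation}
He obtained long time existence, and convergence to a $C^{1,1}(\bO)$ solution of \eqref{ell}, when both domains are smooth and uniformly convex and $u_0\in C^{2+\alpha}(\bO)$ is uniformly convex with $Du_0(\Omega)=\tO$. This theorem was refined and extended to other operators in \cite{HY,CHY,WHB}, under the same assumptions on the domains.

For the Monge--Amp\`ere equation uniform convexity is known to be unnecessary. L. Caffarelli \cite{C} proved global $C^{1,\alpha}$ regularity for arbitrary convex domains, and S.B. Chen, J.K. Liu and X.J. Wang \cite{CLW} proved global $C^{2,\alpha}$ regularity for convex $C^{1,1}$ domains; see T.C. Collins and F. Tong \cite{CT} for further improvements. For \eqref{ell} on general convex domains, J.Y. Chen, R. Shankar and Y. Yuan \cite{CSY} showed that limits of Brendle--Warren solutions are smooth in the interior, and left their boundary behavior open.

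Our first result removes every hypothesis of \cite{H} except convexity. A continuous convex function on $\bO$ is called \emph{admissible} if its gradient lies in $\btO$ almost everywhere. By a \emph{solution} of \eqref{flow} we mean a function $u\in C(\bO\times[0,\infty))\cap C^\infty(\Omega\times(0,\infty))$ which satisfies \eqref{flow} and has $D^2u>0$ in $\Omega\times(0,\infty)$. Thus $Du(\cdot,t)$ is a diffeomorphism from $\Omega$ onto $\tO$ for $t>0$, and $u_0$ is necessarily admissible.

\begin{theorem}\label{t1}
Let $\Omega,\tO$ be arbitrary bounded convex domains in $\R^n$.

{\rm(i)} There is exactly one $c_\infty$ for which \eqref{ell} has a solution $u^\infty\in C^\infty(\Omega)$ with $D^2u^\infty>0$. This solution is unique up to an additive constant.

{\rm(ii)} For every admissible $u_0$, problem \eqref{flow} has a unique solution $u$. For a suitable choice of the additive constant,
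\begin{equation}\label{exp}
\sup_{\bO}|u(\cdot,t)-c_\infty t-u^\infty|\le Ce^{-\gamma t},
\end{equation}
where $C,\gamma>0$ depend only on $\Omega$ and $\tO$. The convergence is also exponential in $C^m(K)$ for every $m$ and every compact $K\subset\Omega$.
\end{theorem}

\begin{theorem}\label{t2}
Assume in addition that $\partial\Omega$ and $\partial\tO$ are smooth.

{\rm(i)} If one of the two domains is uniformly convex, then $u$ is smooth and $D^2u>0$ on $\bO\times(0,\infty)$.

{\rm(ii)} If $n=2$, the same holds without any uniform convexity on $\bO\times(T,\infty)$, for some $T=T(\Omega,\tO)$.

In both cases $Du^\infty:\bO\to\btO$ is a smooth diffeomorphism, and the convergence is exponential in $C^m(\bO)$ for every $m$.
\end{theorem}

In view of \cite{CLW}, one might expect $u^\infty$ to be smooth up to the boundary for all smooth convex domains. This is false in every dimension $n\geq3$. Even the analogue of Caffarelli's $C^{1,\alpha}$ theorem fails.

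\begin{theorem}\label{t3}
Let $n\ge3$. There are congruent, bounded, strictly convex domains $\Omega,\tO\subset\R^n$ with $C^\infty$ boundary and the following properties. The origin lies on both boundaries, and all principal curvatures are positive at every other boundary point. The map $Du^\infty$ extends to a homeomorphism $\bO\to\btO$ with $Du^\infty(0)=0$. The point $re_1$ lies in $\Omega$ for small $r>0$, and
\[
\frac{\partial u^\infty}{\partial x_1}(re_1)=(1+o(1))\exp\big(-\sqrt{\log(1/r)}\,\big)\qquad\text{as }r\to0^+.
\]
In particular $u^\infty\notin C^{1,\alpha}(\bO)$ for every $\alpha>0$.
\end{theorem}

\begin{rem}
In \cite{H} a domain is called strictly convex when it has a uniformly concave defining function. Theorem \ref{t3} shows that the term cannot be given its weaker meaning there.
\end{rem}

\begin{rem}
By Theorem \ref{t2}, neither the dimension nor the presence of a degenerate point on each boundary can be improved in Theorem \ref{t3}. We do not know whether $T=0$ is allowed in Theorem \ref{t2}{\rm(ii)}.
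\end{rem}

The paper is arranged as follows. In Section 2 we construct the flow. The main tool is a quantitative comparison principle which uses no regularity of the boundaries. Section 3 contains boundary estimates which are local in time and independent of the initial function. Theorems \ref{t1} and \ref{t2} are proved in Section 4, and Theorem \ref{t3} in Section 5.

\section{The existence of the parabolic flow}

Subscripts on functions denote derivatives, and $c,C$ denote positive constants which may change from line to line. We write
\[
F(D^2u)=\sum_i\arctan\lambda_i,\qquad [g^{ij}]=\big(I+(D^2u)^2\big)^{-1},
\]
and, summing over repeated indices,
\[
L=g^{ij}\partial_{ij}-\partial_t,\qquad |\nabla f|^2=g^{ij}f_if_j.
\]
After translating $\Omega$ and adding a linear function to $u$, we assume that $\overline{B_\rho}\subset\Omega\cap\tO$ and $\Omega\cup\tO\subset B_R$, the balls being centered at $0$. We shall use two known results.

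\begin{lemma}[\cite{BW}; \cite{H} and \cite{HY}, Theorem 1.1]\label{known}
Let $\Omega,\tO$ be smooth and uniformly convex. Then \eqref{ell} has a uniformly convex solution in $C^\infty(\bO)$. If $u_0\in C^\infty(\bO)$ is uniformly convex and $Du_0(\Omega)=\tO$, then \eqref{flow} has a solution which is of class $C^{2+\alpha,1+\alpha/2}$, with $D^2u>0$, on $\bO\times[0,T]$ for every $T$.
\end{lemma}

By Schauder theory these flows are smooth on $\bO\times(0,\infty)$. We call a solution \emph{classical} if it is smooth and $D^2u>0$ on this set.

\begin{lemma}[T.A. Nguyen and Y. Yuan \cite{NY}, Theorem 1.1]\label{NY}
If $u$ is a smooth solution of $u_t=F(D^2u)$ in $B_1\times[-1,0]$ with $-I\le D^2u\le I$, then the parabolic Lipschitz seminorms of $u_t$ and $D^2u$ in $B_{1/2}\times[-1/4,0]$ are at most $C(n)$.
\end{lemma}

The next computation is also known (cf. \cite{SW,CWY}).

\begin{lemma}\label{ineq}
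Let $u$ be a smooth convex solution of $u_t=F(D^2u)$ and let $V=\prod_i(1+\lambda_i^2)^{1/2}$. For every constant vector $\xi$,
\[
Lu_\xi=Lu_t=0,\qquad Lu_{\xi\xi}\ge0,\qquad LV^{-1/n}\le0.
\]
\end{lemma}

\begin{proof}
The equalities follow by differentiating the equation. At a point where $D^2u$ is diagonal, a second differentiation gives
$Lu_{\xi\xi}=\sum_{i,j}(\lambda_i+\lambda_j)g^{ii}g^{jj}u_{ij\xi}^2\ge0$.
With the symmetric array $T_{ijk}=(g^{ii}g^{jj}g^{kk})^{1/2}u_{ijk}$ we obtain
\begin{align*}
L\log V&=\sum_{i,j,k}\big(1-\lambda_i\lambda_j+\lambda_k(\lambda_i+\lambda_j)\big)T_{ijk}^2=\sum_{i,j,k}(1+\lambda_i\lambda_j)T_{ijk}^2\\
&\ge\frac1n\sum_k\Big(\sum_i\lambda_iT_{iik}\Big)^2=\frac1n|\nabla\log V|^2.
\end{align*}
This is equivalent to the last assertion.
\end{proof}

For an admissible $u$, let $u^+$ be its extension by $+\infty$ outside $\bO$, and put
\[
u^*(y)=\max_{x\in\bO}\big(x\cdot y-u(x)\big),\quad y\in\btO;\qquad
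u^-(x)=\max_{y\in\btO}\big(x\cdot y-u^*(y)\big),\quad x\in\R^n.
\]
Then $u^-$ is a convex extension of $u$ with all subgradients in $\btO$, and $u^*$ is admissible for the pair $(\tO,\Omega)$. If $u$ is a solution, then $u^*+n\pi t/2$ is a solution for $(\tO,\Omega)$, which we call the \emph{dual} solution.

For a closed proper convex function $f$ on $\R^n$ let
\[
\hat f(z)=\min_x\big(f(x)+\tfrac12|x-z|^2\big).
\]
Every $z$ has a unique decomposition $z=x+y$ with $y\in\partial f(x)$. Here $x$ is the minimizer, $y=D\hat f(z)$, and both are $1$-Lipschitz functions of $z$. If $f$ also depends on $t$ and is smooth near $(x,t)$, then $\hat f$ is smooth near $(z,t)$, with $D^2\hat f=D^2f(I+D^2f)^{-1}$ and
\begin{equation}\label{rot}
\hat f_t-G(D^2\hat f)=f_t-F(D^2f),\qquad\text{where } G(M)=\frac{n\pi}4+F(2M-I).
\end{equation}
Note that $I\le G'(M)\le2I$ for $0\le M\le I$. This is the rotation by $\pi/4$ of \cite{Y}, in a form which, as in \cite{CSY}, applies to nonsmooth functions. For admissible $u$ we write $\hat u$ for the transform of $u^+$.

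We call $u\in C(\bO\times[0,\infty))$ a \emph{weak solution} if each $u(\cdot,t)$ is admissible, and $u$ and $u^*+n\pi t/2$ are smooth solutions of $f_t=F(D^2f)$ in $\Omega\times(0,\infty)$ and $\tO\times(0,\infty)$ respectively. We do not require that $Du(\Omega,t)$ meet $\tO$. A weak solution is Lipschitz in $(x,t)$. Near a point with $t>0$ and $D\hat u(z,t)\in\tO$, the function $\frac12|z|^2-\hat u$ is the transform of $u^*$. Since $G(I-M)=n\pi/2-G(M)$, it follows that
\begin{equation}\label{rot2}
\hat u\text{ is smooth and }\hat u_t=G(D^2\hat u)\quad\text{wherever }t>0,\ D\hat u\in\tO.
\end{equation}

The following lemma is the key to Theorem \ref{t1}. Its proof combines a dilation with the Alexandrov--Bakelman--Pucci argument in the variable $z$.

\begin{lemma}\label{key}
There are $c_0,C_0>0$, depending only on $n,\rho,R$, with the following property. Let $u,v$ be weak solutions, $a(t)=\min_{\bO}(u-v)(\cdot,t)$ and $0<\epsilon\le1/2$. Put
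\begin{gather*}
S_t^\epsilon=\big\{\xi\in\Omega:\ (u-v)(\xi,t)\le a(t)+C_0\epsilon,\ \ \dist\big(\xi,Du^*(\tO,t)\big)\le C_0\epsilon\big\},\\
\sigma_\epsilon(t)=\int_{S_t^\epsilon}\det\big(I+D^2v(\xi,t)\big)\,d\xi.
\end{gather*}
Then for $0\le t_1<t_2$,
\begin{equation}\label{keyineq}
a(t_2)-a(t_1)\ge\epsilon\Big(c_0\int_{t_1}^{t_2}\sigma_\epsilon(t)^{-1/n}dt-2n(t_2-t_1)-C_0\Big).
\end{equation}
In particular $a$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $v^\epsilon(x,t)=v^-((1-\epsilon)x,t)$. Since $\lambda/(1+\lambda^2)\le1/2$, we have
\begin{equation}\label{sub}
v^\epsilon_t\le F(D^2v^\epsilon)+2n\epsilon\quad\text{whenever }(1-\epsilon)x\in\Omega,\ t>0.
\end{equation}
Also $|v^\epsilon-v|\le\epsilon R^2$ on $\bO$. Set $W=\hat u-\widehat{v^\epsilon}$ and
\[
m(p,t)=\min_{z\in\R^n}\big(W(z,t)-p\cdot z\big),\qquad |p|\le\epsilon\rho.
\]
The minimum exists, because $\hat u$ grows quadratically and $\widehat{v^\epsilon}$ at most linearly. The function $m$ is concave in $p$ and Lipschitz in $t$.

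Fix $t>0$ and let $z$ be a minimizer. Write $z=x+y=x'+y'$ with $y\in\partial u^+(x)$ and $y'\in\partial v^\epsilon(x')$. Then $y=y'+p$ and $x'=x+p$, while $x\in\bO$ and $y'\in(1-\epsilon)\btO$. By the convexity of the two domains,
\begin{equation}\label{inside}
y\in(1-\epsilon)\btO+\epsilon\overline{B_\rho}\subset\tO,\qquad
\xi:=(1-\epsilon)x'\in(1-\epsilon)\bO+\epsilon\overline{B_\rho}\subset\Omega.
\end{equation}
In particular $|z|\le2R$ and $x=Du^*(y)$. Using $x$ as a competitor in the definition of $\widehat{v^\epsilon}(z)$ gives $W(z)\ge(u-v^\epsilon)(x)$. On the other hand, let $x_0$ minimize $u-v$ and take $z_0\in x_0+\partial v^\epsilon(x_0)$. Using $x_0$ as a competitor for $\hat u(z_0)$ gives $W(z_0)\le(u-v^\epsilon)(x_0)$. Hence
\begin{equation}\label{ma}
|m(p,t)-a(t)|\le C\epsilon,\qquad (u-v)(x,t)\le a(t)+C\epsilon.
\end{equation}
As $|\xi-x|\le C\epsilon$, we have $\xi\in S^\epsilon_t$ for a suitable $C_0$. Moreover
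\[
z=(1-\epsilon)^{-1}\xi+(1-\epsilon)Dv(\xi,t).
\]
So the set $Z_t$ of all minimizers, for all $|p|\le\epsilon\rho$, has measure $|Z_t|\le2^n\sigma_\epsilon(t)$.

By \eqref{inside}, $W$ is smooth near $(z,t)$, and $D^2W(z,t)\ge0$. Wherever $m_t(p,t)$ exists it equals $W_t(z,t)$. Thus \eqref{rot}, \eqref{rot2} and \eqref{sub} give
\[
m_t(p,t)\ge\Delta W-2n\epsilon\ge nJ^{1/n}-2n\epsilon,\qquad J=\det D^2W(z,t).
\]
For almost every $p$ the minimizer is unique and, by Sard's theorem, $J=J(p)>0$. The area formula for the map $DW$ gives $\int_{B_{\epsilon\rho}}J^{-1}dp\le|Z_t|$. By Jensen's inequality,
\[
\frac1{|B_{\epsilon\rho}|}\int_{B_{\epsilon\rho}}J^{1/n}dp\ge\Big(\frac{|B_{\epsilon\rho}|}{|Z_t|}\Big)^{1/n}\ge c\,\epsilon\,\sigma_\epsilon(t)^{-1/n}.
\]
Averaging $m_t$ in $p$, integrating in $t$ and using \eqref{ma}, we obtain \eqref{keyineq}. The last assertion follows by dropping the integral and letting $\epsilon\to0$.
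\end{proof}

Observe that $\det(I+D^2v(\cdot,t))$ is integrable over $\Omega$, since $x\mapsto x+Dv(x,t)$ is injective and bounded.

\begin{lemma}\label{compact}
Let the convex domains $\Omega_j,\tO_j$ converge to $\Omega,\tO$ in the Hausdorff distance. Let $u_j$ be solutions for $(\Omega_j,\tO_j)$ with $u_j(0,0)$ bounded. Then there is a solution $u$ for $(\Omega,\tO)$ such that, along a subsequence, $u_j^-\to u^-$ and $(u_j^*)^-\to(u^*)^-$ locally uniformly in $\R^n\times[0,\infty)$. The convergence is smooth on compact subsets of $\Omega\times(0,\infty)$ and $\tO\times(0,\infty)$ respectively.
\end{lemma}

\begin{proof}
Both sequences are uniformly Lipschitz in $(x,t)$, so a subsequence converges. Passing to the limit in the two maxima which relate them, we see that the limits are $u^-$ and $(u^*)^-$, with each $u(\cdot,t)$ admissible. It follows that $\hat u_j\to\hat u$ and $D\hat u_j\to D\hat u$ locally uniformly.

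We first show that $u$ is a weak solution, following the scheme of \cite{CCY,CSY}. Let $x(z,t)=z-D\hat u(z,t)$ and
\[
U=\{(z,t):t>0,\ x(z,t)\in\Omega\}.
\]
This set is open. Its slices $U_t=\bigcup_{x\in\Omega}(x+\partial u(x,t))$ are connected, because $\partial u$ is upper semicontinuous with nonempty compact convex values. On any compact subset of $U$, for large $j$, the function $\hat u_j$ is a smooth solution of $f_t=G(D^2f)$. Lemma \ref{NY} applies to
\[
2\hat u_j(z,t/2)-\tfrac12|z|^2-n\pi t/4.
\]
Together with Schauder estimates it shows that $\hat u_j\to\hat u$ smoothly in $U$.

Since $L(x+Du_j)=0$, in the variables $(z,t)$ the operator $L$ of $u_j$ has the form $a^{kl}\partial_{kl}-\partial_t$ with $I\le[a^{kl}]\le2I$. The positive supersolutions $V_j^{-1/n}$ converge locally uniformly in $U$ to
\[
f=\prod_i\Big(\frac{1-b_i}{\sqrt{b_i^2+(1-b_i)^2}}\Big)^{1/n},
\]
where the $b_i$ are the eigenvalues of $D^2\hat u$. If $f$ vanishes at a point, then by the weak Harnack inequality \cite[Chapter VII]{L} and continuity it vanishes in a closed backward cylinder about that point. Hence it vanishes on a whole slice $U_t$. Then $x(\cdot,t)$ has zero Jacobian on $U_t$, although it maps $U_t$ onto $\Omega$. This is impossible, so $D^2\hat u<I$ in $U$.

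Thus $x(\cdot,t):U_t\to\Omega$ is a local diffeomorphism with convex fibers, and so a diffeomorphism. Consequently $u$ is smooth, $u_j\to u$ smoothly in the interior, and $u_t=F(D^2u)$. The same applies to the dual solutions. So $u$ is a weak solution.

Next suppose that $Du(x_0,t_0)\in\partial\tO$ for some $x_0\in\Omega$, $t_0>0$. Take an affine function $\ell$ which is positive on $\tO$ and vanishes at this point. Then $\ell(Du)\ge0$ and $L\ell(Du)=0$. By the strong maximum principle, $\ell(Du)=0$ on $\Omega\times(0,t_0]$. For such $t$ we must have $Du^*(\tO,t)\subset\partial\Omega$, because $x=Du^*(y,t)\in\Omega$ would imply $Du(x,t)=y\in\tO$. Apply Lemma \ref{key} with $v=u$. We get
\[
c_0\int_0^{t_0}\sigma_\epsilon(t)^{-1/n}dt\le2nt_0+C_0.
\]
But $S^\epsilon_t$ lies within distance $C_0\epsilon$ of $\partial\Omega$, so $\sigma_\epsilon(t)\downarrow0$ as $\epsilon\downarrow0$ for each $t\in(0,t_0]$. This contradicts the monotone convergence theorem.

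Therefore $Du(\Omega,t)\subset\tO$, and by symmetry $Du^*(\tO,t)\subset\Omega$. These two smooth maps are then inverse to each other, and $u$ is a solution.
\end{proof}

\begin{lemma}\label{data}
Let $\Omega,\tO$ be smooth and uniformly convex, and let $f\in C^\infty(\bO)$ be uniformly convex with $Df(\bO)\subset\tO$. Then $f$ is a uniform limit of uniformly convex functions $f_\delta\in C^\infty(\bO)$ with $Df_\delta(\Omega)=\tO$.
\end{lemma}

\begin{proof}
Let $h$ be a smooth concave defining function of $\Omega$, positive inside. For $x\in\partial\Omega$ there is a unique $s(x)>0$ with $Df-sDh\in\partial\tO$, and $s$ is smooth by transversality. Extend $s$ to a positive smooth function on $\bO$, and put
\[
\psi=sh,\qquad f_\delta=f+\delta e^{-\psi/\delta}.
\]
Then $Df_\delta(\partial\Omega)\subset\partial\tO$. For unit vectors $\xi$ the concavity of $h$ gives $\psi_{\xi\xi}\le C(|\psi_\xi|+\psi)$. Hence
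\[
(f_\delta-f)_{\xi\xi}=e^{-\psi/\delta}\big(\delta^{-1}\psi_\xi^2-\psi_{\xi\xi}\big)\ge-Ce^{-\psi/\delta}(\delta+\psi)\ge-C\delta.
\]
So $f_\delta$ is uniformly convex for small $\delta$. The bounded open set $Df_\delta(\Omega)$ has its boundary in $\partial\tO$, and therefore equals $\tO$.
\end{proof}

\begin{proposition}\label{exist}
For every admissible $u_0$, problem \eqref{flow} has a unique solution $u$. If $\Omega_j,\tO_j$ are smooth uniformly convex domains converging to $\Omega,\tO$, then $u$ is a limit of classical solutions on these domains in the sense of Lemma \ref{compact}.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{key}. For existence, mollify $(1-\eta)u_0^-$ at scale $\eta$ and add $\eta^2|x|^2$. For small $\eta$, the gradient of this function maps $B_{2R}$ into a compact subset of $\tO$, so Lemma \ref{data} applies on $(\Omega_j,\tO_j)$ for large $j$. A diagonal choice gives initial functions as in Lemma \ref{known} which converge to $u_0$. Now use Lemmas \ref{known} and \ref{compact}.
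\end{proof}

\section{Preliminary results}

In this section $\Omega$ and $\tO$ are smooth and convex. Choose smooth concave defining functions $h$ on $\bO$ and $\tilde h$ on $\btO$, positive inside. For instance, compose the distance to the boundary with a concave nondecreasing function which is the identity near $0$ and is constant beyond a small value. If $\tO$ is uniformly convex, we take $\tilde h$ uniformly concave, as in \cite{BW}. The functions
\[
h_j=h-|x|^2/j,\qquad \tilde h_j=\tilde h-|y|^2/j
\]
define smooth uniformly convex domains $\Omega_j\uparrow\Omega$ and $\tO_j\uparrow\tO$. They are bounded in every $C^m$, and by concavity their gradients are bounded away from zero wherever the functions are small, uniformly in $j$.

Let $u$ be any classical solution for $(\Omega_j,\tO_j)$, and fix $\tau\in(0,1]$. \emph{The constants below may depend on $\tau$, but not on $j$, $u$ or $t$.} We drop the index $j$ for the rest of this section, and set
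\[
H=h(x),\quad \tH=\tilde h(Du),\quad \nu=Dh(x),\quad\beta=D\tilde h(Du),\quad\chi=\langle\beta,\nu\rangle.
\]
We write $f_\beta=\langle Df,\beta\rangle$. Applying Lemma \ref{compact} to time translates of solutions, we find for each $\delta>0$ a constant $C_\delta$ such that
\begin{equation}\label{int}
\begin{gathered}
C_\delta^{-1}I\le D^2u\le C_\delta I\quad\text{and}\quad\min(H,\tH)\ge C_\delta^{-1}\\
\text{wherever }t\ge\tau\text{ and }\max(H,\tH)\ge\delta.
\end{gathered}
\end{equation}

Since $Lx_i=Lu_i=0$, for a smooth function $\Phi(x,y)$ the quantity $L[\Phi(x,Du)]$ is the trace of $D^2\Phi$ on the tangent plane of the graph of $Du$. Hence
\begin{equation}\label{Phi}
|L[\Phi(x,Du)]|\le n|D^2\Phi|,\qquad|\nabla[\Phi(x,Du)]|\le|D\Phi|,
\end{equation}
and $LH$, $L\tH$ lie in $[-C,0]$. With $P=[g^{ij}]$ we have $|\nabla H|^2=\langle P\nu,\nu\rangle$ and $|\nabla\tH|^2=\langle(I-P)\beta,\beta\rangle$. Therefore
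\begin{equation}\label{chi}
\chi=\langle P\nu,\beta\rangle+\langle\nu,(I-P)\beta\rangle\le C\big(|\nabla H|+|\nabla\tH|\big).
\end{equation}
This inequality will take the place of uniform convexity in our barriers.

On $\partial\Omega$ both $H$ and $\tH$ vanish. Thus there is $\mu>0$ with
\begin{equation}\label{mu}
D\tH=D^2u\,\beta=\mu\nu,\qquad \mu\chi=u_{\beta\beta}>0,\qquad (u_t)_\beta=0.
\end{equation}
In particular $\beta$ points into $\Omega$. If $\xi$ is tangent to $\partial\Omega$, then $\tH_{\xi\xi}=\mu h_{\xi\xi}$, and the concavity of $\tilde h$ gives
\begin{equation}\label{third}
u_{\xi\xi\beta}\ge\mu h_{\xi\xi}\ge-C\mu|\xi|^2.
\end{equation}

\begin{lemma}[$u_t$-estimate]\label{phase}
We have $u_t\ge c$ for $t\ge2\tau$.
\end{lemma}

\begin{proof}
Let $t_1\ge2\tau$. On $\{H\le1/N\}\times[t_1-\tau,t_1]$ consider
\[
\Psi=H+NH^2+\tau/2-(t_1-t).
\]
For $N>4/\tau$ we have $\Psi<1$, and $\Psi<0$ at the initial time. Where $u_t\le\pi/4$ we have $D^2u\le I$, and hence $L\Psi\ge-C+N|\nu|^2>0$ if $N$ is large. By \eqref{int} there is $\epsilon\in(0,\pi/4]$ with $u_t\ge\epsilon$ on $\{H\ge1/N\}$.

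A first zero of $u_t-\epsilon\Psi$ cannot lie on $\{H=1/N\}$. It cannot be an interior point, where we would have $L(u_t-\epsilon\Psi)<0$. Nor can it lie on $\partial\Omega$, where $(u_t-\epsilon\Psi)_\beta=-\epsilon\chi<0$. Thus $u_t(\cdot,t_1)\ge\epsilon\tau/2$.
\end{proof}

The next lemma is the only one in which a lower curvature bound is used. For two uniformly convex domains and regular initial data, compare \cite{U,SS,H}.

\begin{lemma}[Strict obliqueness]\label{oblique}
If the limiting target domain is uniformly convex, there are $c_1,\delta_1>0$ such that $\chi\ge c_1$ on $\{H\le\delta_1\}$ for $t\ge3\tau$.
\end{lemma}

\begin{proof}
By Lemma \ref{phase}, $\lambda_n\ge c$ for $t\ge2\tau$, and so
\[
L\tH\le-c\sum_i\frac{\lambda_i^2}{1+\lambda_i^2}\le-c.
\]
Choose $\kappa>0$ with $D^2\tilde h(\nu,\nu)\le-2\kappa$ on $\partial\Omega$. Given $t_1\ge3\tau$ and $N\ge1$, let $\ell(t)$ be the affine function with $\ell(t_1-\tau)=-1-\sup|\chi|$ and $\ell(t_1)=\kappa/N$. On $\bO\times[t_1-\tau,t_1]$ put
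\[
\Phi=\chi+N\tH-\ell(t).
\]
It is positive initially. By \eqref{Phi}, $L\Phi\le C-cN+C/\tau<0$ for large $N$. So a first zero of $\Phi$ would lie on $\partial\Omega$. There $\chi\le\kappa/N$, and by \eqref{mu},
\[
\Phi_\beta=D^2h(\beta,\beta)+\mu D^2\tilde h(\nu,\nu)+N\mu\chi\le-\kappa\mu<0,
\]
which is impossible. Hence $\chi+N\tH\ge\kappa/N$ at time $t_1$. By \eqref{int}, $\tH\le\kappa/(2N^2)$ wherever $H$ is small enough, and the assertion follows.
\end{proof}

In the remaining statements the constants also depend on $c_1$ and $\delta_1$.

\begin{lemma}\label{hopf}
Let $t_1\ge2\tau$, and suppose that $|\nabla H|^2+|\nabla\tH|^2\ge c_1$ on $\{H\le\delta_1\}\times[t_1-\tau,t_1]$. Then at time $t_1$,
\[
C^{-1}H\le\tH\le CH,\qquad C^{-1}\le\mu\le C,\qquad|D^2u|\le CH^{-n}.
\]
\end{lemma}

\begin{proof}
Let $N\ge4/\tau$ be large. By \eqref{int} there is $\delta\le\delta_1$ such that $H,\tH\le1/N$ on $Q=\{H\le\delta\}\times[t_1-\tau,t_1]$. The function
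\[
\Psi=H+\tH+N(H^2+\tH^2)-(t_1-t)
\]
satisfies $\Psi\le1$ and $L\Psi\ge-C+2Nc_1>0$ in $Q$. It is nonpositive on $\partial\Omega$ and at the initial time.

Let $f$ be one of $H$, $\tH$, $V^{-1/n}$. Then $f\ge0$ and $Lf\le0$, and by \eqref{int}, $f\ge c$ on $\{H\ge\delta\}$. The maximum principle gives $f\ge c\Psi$ in $Q$. Hence $f\ge c(H+\tH)$ on $\bO$ at time $t_1$, which implies all three estimates.
\end{proof}

\begin{lemma}[$C^2$ estimate]\label{C2}
Let $t_*\ge3\tau$, and suppose that $\chi\ge c_1$ on $\{H\le\delta_1\}\times[t_*-2\tau,t_*]$. Then $C^{-1}I\le D^2u(\cdot,t_*)\le CI$ on $\bO$.
\end{lemma}

\begin{proof}
By \eqref{int} the dual solution satisfies the same hypothesis with a smaller $\delta_1$. So it suffices to prove the upper bound. By \eqref{chi}, the conclusions of Lemma \ref{hopf} hold on $[t_0,t_*]$, where $t_0=t_*-\tau$.

Let $M(t)=\max_{\bO}\lambda_n(\cdot,t)$, let $t_1$ maximize $(t-t_0)^{n/2}M(t)$ on $[t_0,t_*]$, and put $\sigma=(t_1-t_0)/2$. Then $M\le2^{n/2}M(t_1)$ on $[t_1-\sigma,t_1]$. We have to show that $M(t_1)\le C\sigma^{-n/2}$.

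As in \cite{U}, we project vectors along $\beta$. On $\{H\le\delta_1\}$ put
\[
\xi'=\xi-\frac{\langle\xi,\nu\rangle}{\chi}\beta,\qquad q^\xi=|\xi'|^2+\langle\xi,\nu\rangle^2.
\]
For a constant unit vector $\xi$ we have $c\le q^\xi\le C$, and $|\nabla q^\xi|+|Lq^\xi|\le C$ by \eqref{Phi}. On $\partial\Omega$ we also have $|(q^\xi)_\beta|\le C$, because $|D^2u\,\beta|\le C$. For $\Lambda,N\ge1$ define
\[
\omega=2+\Lambda\frac{t_1-t}{\sigma}-NH-N^2(H^2+\tH^2)\quad\text{on }Q=\{H\le\eta/N\}\times[t_1-\sigma,t_1].
\]
Here $\eta\le\delta_1$ is fixed so small that $NH+N^2(H^2+\tH^2)\le1$ on $Q$; this uses $\tH\le CH$. Then $1\le\omega\le2+\Lambda$ and $|\nabla\omega|\le CN$. By \eqref{chi},
\[
L(q^\xi\omega)\le C\Lambda/\sigma+CN-cN^2\ \text{ in }Q,\qquad (q^\xi\omega)_\beta\le C\Lambda-cN\ \text{ on }\partial\Omega.
\]
Given $\Lambda$, we take $N=C(\Lambda)\sigma^{-1/2}$ so that both right hand sides are at most $-1$.

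On $\{H\ge\eta/N\}$ we have $|D^2u|\le CN^n$. We may therefore assume that $M(t_1)$ is attained in $Q$. Then $M(t_1)\le C'Z$ with $C'$ independent of $\Lambda$, where
\[
Z=\max_{Q}\max_{|\xi|=1}\frac{u_{\xi\xi}}{q^\xi\omega}.
\]
At time $t_1-\sigma$ the quotient is at most $CM(t_1)/\Lambda$. We fix $\Lambda$ so large that this is less than $Z$. Since $L(u_{\xi\xi}-Zq^\xi\omega)>0$, the maximum is attained on $\{H=\eta/N\}$ or on $\partial\Omega$. In the first case $Z\le CN^n$.

In the second case, let $\xi$ be the maximizing direction. The vector $\xi'$ is tangential, so $u_{\xi'\beta}=0$ and $q^{\xi'}=|\xi'|^2$. At the maximum point,
\[
Z\omega\big(|\xi'|^2+\langle\xi,\nu\rangle^2\big)=u_{\xi\xi}=u_{\xi'\xi'}+\frac\mu\chi\langle\xi,\nu\rangle^2\le Z\omega|\xi'|^2+C\langle\xi,\nu\rangle^2.
\]
So either $Z\le C$ or $\xi$ is tangential. If $\xi$ is tangential, \eqref{third} gives
\[
-C\le u_{\xi\xi\beta}\le Z(q^\xi\omega)_\beta\le-Z.
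\]
In all cases $M(t_1)\le CN^n\le C\sigma^{-n/2}$.
\end{proof}

\begin{corollary}\label{higher}
Let $t_*\ge4\tau$, and suppose that $\chi\ge c_1$ on $\{H\le\delta_1\}\times[t_*-3\tau,t_*]$. Then on $\bO\times\{t_*\}$ we have $D^2u\ge cI$, and every derivative of $u$ of order $m\ge1$ is bounded by a constant $C_m$.
\end{corollary}

\begin{proof}
Lemma \ref{C2} applies at all times in $[t_*-\tau,t_*]$. After modifying $\arctan$ outside a compact subinterval of $(0,\infty)$, we see that $u$ solves there a smooth, concave, uniformly parabolic equation. The boundary condition $\tilde h(Du)=0$ is smooth and uniformly oblique, and $u_t$, $Du$, $D^2u$ are bounded. For such problems the local interior and boundary estimates in \cite[Chapter XIV]{L} bound the H\"older norms of $u_t$ and $D^2u$ on $\bO\times[t_*-\tau/2,t_*]$. Schauder estimates for the differentiated problem give the rest.
\end{proof}

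\section{Proof of main results}

\noindent{\bf Proof of Theorem \ref{t1}.}
Proposition \ref{exist} gives the existence and uniqueness of the flow. Let $(v_j,c_j)$ be the Brendle--Warren solutions on smooth uniformly convex domains converging to $\Omega,\tO$, with $v_j(0)=0$. Lemma \ref{compact}, applied to $v_j+c_jt$, yields a solution of the form
\[
v=u^\infty(x)+c_\infty t.
\]
Thus $u^\infty$ solves \eqref{ell} and $D^2u^\infty>0$.

Let $u$ be any solution, and let $a(t)$ and $b(t)$ be the minimum and maximum of $(u-v)(\cdot,t)$. By Lemma \ref{key}, $a$ is nondecreasing and $b$ is nonincreasing. Put $d=b(0)-a(0)\le4R^2$. We claim that
\begin{equation}\label{osc}
b(4)-a(4)\le(1-\kappa)d,\qquad\kappa=\kappa(\Omega,\tO)>0.
\end{equation}
We may assume $d>0$. Fix $x_0\in\Omega$.

Case (i): $(u-v)(x_0,2)\ge a(0)+d/2$. Choose a compact set $K\subset\Omega$ with
\[
c_0\Big(\int_{\Omega\setminus K}\det(I+D^2u^\infty)\Big)^{-1/n}\ge2n+C_0+1.
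\]
The nonnegative function $u-v-a(0)$ solves a linear equation $f_t=a^{ij}f_{ij}$. By Lemma \ref{compact}, for $t\ge1$ this equation is uniformly parabolic on compact subsets of $\Omega$, with bounds on the coefficients and their derivatives independent of $u$. The Krylov--Safonov Harnack inequality gives
\[
u-v\ge a(0)+(C_0+2)\kappa d\quad\text{on }K\times[3,4]
\]
for some $\kappa>0$. We take $\kappa$ so small that $\epsilon=\kappa d\le1/2$. Suppose that $a(4)<a(0)+\epsilon$. Then $S^\epsilon_t\cap K=\emptyset$ for $3\le t\le4$, and \eqref{keyineq} gives $a(4)-a(3)\ge\epsilon$, a contradiction. This proves \eqref{osc}.

Case (ii): $(u-v)(x_0,2)\le b(0)-d/2$. The Legendre transform reverses order, so the minimum and maximum of $u^*-v^*$ are $-b$ and $-a$. At $y_0=Du^\infty(x_0)$ we have
\[
(u^*-v^*)(y_0,2)\ge-(u-v)(x_0,2)\ge-b(0)+d/2.
\]
Thus Case (i) applies to the dual solutions.

Iterating \eqref{osc}, we see that the nested intervals $[a(t),b(t)]$ shrink exponentially to a point. This is \eqref{exp}. Interior Schauder estimates for the linear equation give the convergence in $C^m$ on compact sets.

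Finally, if $(u',c')$ is another solution of \eqref{ell} with $D^2u'>0$, apply \eqref{exp} to $u'+c't$. We get $c'=c_\infty$, and $u'-u^\infty$ is constant. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.}
Let $\Omega_j,\tO_j$ be as in Section 3, and let $u_j\to u$ be the classical solutions given by Proposition \ref{exist}.

(i) By duality we may assume that $\tO$ is uniformly convex. Lemma \ref{oblique} and Corollary \ref{higher} bound $(D^2u_j)^{-1}$ and all derivatives of $u_j$ for $t\ge6\tau$, uniformly in $j$ and $t$. These bounds pass to $u$ on $\Omega\times[6\tau,\infty)$. Since $\tau$ is arbitrary, the assertion follows.

(ii) We first show that $u^\infty\in C^2(\bO)$ and $D^2u^\infty>0$ on $\bO$. If $c_\infty=\pi/2$, then $\det D^2u^\infty=1$. In this case we use \cite[Theorem 1.1]{CLW}: between bounded convex $C^{1,1}$ domains, the convex solution of the second boundary value problem for $\det D^2u=f$, with $f\in C^\alpha(\bO)$ positive, belongs to $C^{2,\alpha}(\bO)$.

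Otherwise we may assume by duality that $c_\infty<\pi/2$. The Brendle--Warren solutions $(v_j,c_j)$ converge to $(u^\infty,c_\infty)$, so $D^2v_j\le(\tan c_j)I\le CI$ for large $j$. Thus $|\nabla H|\ge c$ near the boundary, and Lemma \ref{hopf}, applied to $v_j+c_jt$, gives $\mu\ge c$. By \eqref{mu},
\[
\mu^2|\nu|^2=|D^2v_j\,\beta|^2\le C\langle D^2v_j\,\beta,\beta\rangle=C\mu\chi.
\]
So $\chi\ge c$ on $\partial\Omega_j$. As $Dv_j$ is uniformly Lipschitz, such a bound holds in a collar of fixed width, and Corollary \ref{higher} applies.

Now let $x\in\partial\Omega$ and $y\in\btO$ satisfy $u^\infty(x)+(u^\infty)^*(y)=x\cdot y$. Then $y=Du^\infty(x)-sDh(x)$ with $s\ge0$. By what we have just shown, $\chi>0$ on $\partial\Omega$ for $u^\infty$, as in \eqref{mu}. The convexity of $\tO$ then forces $s=0$. By compactness there are $c_1,\delta_1,\eta>0$ such that $\langle Dh(x),D\tilde h(y)\rangle\ge2c_1$ for all $(x,y)\in\bO\times\btO$ with
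\begin{equation}\label{near}
h(x)\le2\delta_1,\qquad u^\infty(x)+(u^\infty)^*(y)-x\cdot y\le\eta.
\end{equation}
Choose $T\ge4$ so that the right hand side of \eqref{exp} is at most $\eta/4$ for $t\ge T-3$. Let $t_*>T$. For large $j$, the pairs $(x,Du_j(x,t))$ with $h_j(x)\le\delta_1$ and $t\in[t_*-3,t_*]$ satisfy \eqref{near}. Hence Corollary \ref{higher} applies with $\tau=1$, and its bounds pass to $u$.

In both cases the bounds are uniform as $t\to\infty$. They therefore hold for $u^\infty$, and interpolation with \eqref{exp} gives exponential convergence in every $C^m(\bO)$. \qed

\section{A counterexample to boundary regularity}

We now prove Theorem \ref{t3}. We solve a Cauchy problem for the special Lagrangian equation and rotate the resulting graph. This device was used for interior singularities in \cite{NV,WY,MS}. Here the task is to cut out of the graph a thin cusp whose two projections are both smooth and convex.

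The notation of this section is independent of the previous ones. We use coordinates $(a,b,z)\in\R\times\R\times\R^{n-2}$ and put
\[
s=a+b>0,\qquad\theta=\frac{b-a}{s},\qquad k=\log\frac1s,\qquad E(r)=\exp(-\log^2r).
\]
Fix $\eta\in C^\infty(\R)$ with $0\le\eta\le1$, $\eta=0$ on $(-\infty,1/2]$ and $\eta=1$ on $[3/4,\infty)$. For small $\delta>0$ the functions
\[
A=a+\delta s\eta(\theta),\qquad B=b+\delta s\eta(-\theta)
\]
are positive on the sector $S=\{s>0,\ |\theta|<1+2\delta\}$. Their product is at most $s^2$ and vanishes on the edges of $S$. Since $A_a=1+O(\delta)$, we may use $(A,b,z)$ as coordinates on $S\times\R^{n-2}$. Let
\[
\phi_0=(AB)^{3/4}-\big(\epsilon^2s^3+|z|^2\big)^{1/2}.
\]
This function is homogeneous of degree $3/2$ under the dilations
\begin{equation}\label{dil}
(a,b,z)\mapsto(ra,rb,r^{3/2}z).
\end{equation}

\begin{lemma}\label{model}
If $\delta$ and then $\epsilon$ are chosen small, then in the coordinates $(A,b,z)$,
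\[
\partial_A\phi_0>0,\qquad D^2_{(b,z)}\phi_0<0\qquad\text{on }S\times\R^{n-2}.
\]
Moreover $\phi_0>0$ where $|\theta|\le1$ and $z=0$.
\end{lemma}

\begin{proof}
We have $s=A+b-\delta s\eta(\theta)$. As functions of $(A,b)$, therefore,
\[
s_A,\ s_b,\ B_b=1+O(\delta),\qquad B_A=O(\delta),\qquad s_{bb},\ B_{bb}=O(\delta/s).
\]
Hence $(B^{3/4})_{bb}<0$ and $(s^{3/2})_{bb}>0$. The norm of the vector $(\epsilon s^{3/2},z)$ is thus convex in $(b,z)$, and its Hessian in $z$ is positive definite. This proves the second inequality.

If $\theta\le-3/4$, then $B_A=\delta$ and $A\ge7s/8$. If $\theta\ge-3/4$, then $B\ge s/8$. In both cases $(AB)_A=B+AB_A\ge c\delta s$. So $\partial_A\phi_0\ge(c\delta-3\epsilon)s^{1/2}>0$. Finally $AB\ge c\delta s^2$ for $|\theta|\le1$, which gives the last assertion.
\end{proof}

Fix such $\delta$ and $\epsilon$. Choose $\theta_1\in(1,1+2\delta)$ so that $\phi_0<0$ where $|\theta|\ge\theta_1$. We work in the cusp
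\[
\cC=\{0<s<s_0,\ |\theta|\le\theta_1,\ |z|\le2s^{3/2}\},
\]
where $s_0$ will be decreased finitely many times. On $\cC$ both $A$ and $B$ are comparable to $s$. We write $f=\cO(g)$ if for all $i,j$ and all multi-indices $l$,
\[
s^{i+j+3|l|/2}\,|\partial_a^i\partial_b^j\partial_z^lf|\le C_{ijl}\,g.
\]

To obtain analytic Cauchy data, we replace $\eta$ by
\begin{equation}\label{gauss}
\eta^{k}(\theta)=\frac{k}{\sqrt\pi}\int_\R\eta(r)e^{-k^2(\theta-r)^2}dr=\frac1{\sqrt\pi}\int_\R\eta\Big(\theta+\frac rk\Big)e^{-r^2}dr,
\end{equation}
still with $k=\log(1/s)$. Put $\cA=a+\delta s\eta^k(\theta)$ and $\cB=b+\delta s\eta^k(-\theta)$. By the second formula in \eqref{gauss},
\begin{equation}\label{AA}
\cA=A+\cO(s/k),\qquad\cB=B+\cO(s/k).
\end{equation}

\begin{lemma}\label{CK}
For small $s_0$ there is a real analytic function $w=w(a,b,z_1)$ near $\cC$ such that $\det(I+\sqrt{-1}\,D^2w)$ is real, $w(b,a,z_1)=-w(a,b,z_1)$, and $Dw=\cO(s^m)$ for every $m$. The functions $X=-w_a$ and $Y=w_b$ are positive on $\cC$ and satisfy
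\begin{gather}
X=E(\cA)\big(\cA_a+\cO(s^{1/3})\big),\qquad Y=E(\cB)\big(\cB_b+\cO(s^{1/3})\big),\label{XY}\\
Y=E(b)+\cO(s^{1/4}Y)\ \text{ if }\theta\ge-\tfrac14,\qquad Y=\cO(s^{1/4}X)\ \text{ if }\theta\le-\tfrac14.\label{Y}
\end{gather}
\end{lemma}

\begin{proof}
Let $P(a,b)=\int_{\cA}^{\cB}E(r)\,dr$. Fix a real point $p=(a,b)$ with $|\theta|\le\theta_1$ and $s$ small. Let $\mathcal D$ be the complex bidisc about $p$ of radius $\varrho=s/k^2$. In the bounds below, $s$ and $k$ are evaluated at $p$.

On $\mathcal D$ the functions $\theta$ and $k$ vary by $O(k^{-2})$. So for real $r$,
\[
\operatorname{Re}\big(k^2(\theta-r)^2\big)\ge\tfrac12k(p)^2(\theta(p)-r)^2-1.
\]
We apply the first formula in \eqref{gauss}, and the same formula for $\eta'$. They show that $\cA,\cB$ extend holomorphically to $\mathcal D$ with uniformly bounded first derivatives. Thus $\cA=\cA(p)(1+O(k^{-2}))$, and $|E(\cA)|$ is comparable to $E(\cA(p))$ on $\mathcal D$. The same holds for $\cB$.

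If $\theta(p)\ge-1/4$, then $-\theta(p)$ is at distance at least $1/4$ from the support of $\eta$. Hence on $\mathcal D$,
\begin{equation}\label{c1}
|\cB-b|+|D(\cB-b)|\le e^{-ck^2},\qquad|E(\cB)/E(\cA)|\le e^{Ck}.
\end{equation}
If $\theta(p)\le-1/4$, then $\cB(p)\le\frac34\cA(p)$. Since $2\log(4/3)>1/2$, on $\mathcal D$ we have
\begin{equation}\label{c2}
|E(\cB)/E(\cA)|\le Cs^{1/2}.
\end{equation}
In both cases
\begin{equation}\label{Pa}
-P_a=E(\cA)\cA_a-E(\cB)\cB_a=E(\cA)\big(\cA_a+O(s^{1/2})\big)\quad\text{on }\mathcal D.
\end{equation}

In the three variables $(a,b,z_1)$, solve
\[
\Delta w=\det D^2w,\qquad w=P,\quad w_{z_1}=0\quad\text{on }\{z_1=0\}.
\]
The equation says that $\det(I+\sqrt{-1}\,D^2w)$ is real. Put
\[
e=\varrho^{-1}\big(E(\cA(p))+E(\cB(p))\big),
\]
which is $O(s^m)$ for every $m$. Rescale the variables by $\varrho$, and divide $w-P(p)$ by $e\varrho^2$. The data are then uniformly bounded on the unit bidisc, and the equation becomes $\Delta w=e^2\det D^2w$. The Cauchy--Kovalevskaya theorem gives a uniformly bounded holomorphic solution on a polydisc of fixed radius. Scaling back, $w$ exists on the polydisc of radius $c\varrho$ about $(p,0)$, and $|Dw|+|D^2w|\le Ce$ there.

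By uniqueness, these local solutions are real at real points, fit together, and inherit the antisymmetry of $P$. Their domains cover $\cC$, because $s^{3/2}/\varrho=k^2s^{1/2}\to0$. Cauchy's estimates give $Dw=\cO(s^m)$.

The function $X$ solves the linearized equation, which is linear and homogeneous, with holomorphic coefficients close to those of $\Delta$. Its Cauchy data are $(-P_a,0)$. Applying the Cauchy--Kovalevskaya theorem to $X/E(\cA(p))$, we get $|X|\le CE(\cA(p))$ on a polydisc of radius $c'\varrho$. So for complex $|z_1|\le3s^{3/2}$,
\[
|X+P_a|\le C\varrho^{-1}|z_1|E(\cA(p))\le Ck^2s^{1/2}E(\cA(p)).
\]
By \eqref{Pa}, the holomorphic function $X/E(\cA)-\cA_a$ is $O(k^2s^{1/2})$ there. Cauchy's estimates for its weighted derivatives lose only powers of $k$. This proves \eqref{XY} for $X$, and the formula for $Y$ follows by symmetry. Positivity follows from \eqref{XY} and \eqref{AA}. Finally \eqref{Y} follows from \eqref{XY}, \eqref{c1} and \eqref{c2}, since again differentiation loses only powers of $k$.
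\end{proof}

Apply the unitary map $\operatorname{diag}(e^{\sqrt{-1}\pi/2},1,e^{\sqrt{-1}\pi/4},\dots,e^{\sqrt{-1}\pi/4})$ to the graph of $Dw$. We obtain the special Lagrangian submanifold parametrized by
\begin{equation}\label{param}
x=\Big(X,\ b,\ \frac{z-D_zw}{\sqrt2}\Big),\qquad y=\Big(a,\ Y,\ \frac{z+D_zw}{\sqrt2}\Big).
\end{equation}

\begin{lemma}\label{concave}
For small $s_0$ the map $x$ is an embedding of $\cC$, and the following holds for every $\Lambda>0$. As a function of $x$,
\[
\phi=\phi_0-\Lambda(X+Y)
\]
has negative definite Hessian at every point where $\phi\ge0$.
\end{lemma}

\begin{proof}
Define $\alpha=\exp(-\sqrt{-\log X})$, so that $X=E(\alpha)$, and let $\zeta=z-D_zw$. By \eqref{XY}, $-\log X=\log^2\cA+\cO(1)$. Taking square roots and using \eqref{AA}, we get
\begin{equation}\label{alpha}
\alpha=A+\cO(s/k),\qquad\zeta=z+\cO(s^m)\quad\text{for every }m.
\end{equation}
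Thus the rescalings by \eqref{dil} of the map $(\alpha,b,\zeta)$ converge smoothly to the embedding $(A,b,z)$ on compact pieces of the cusp. Two points with the same image have comparable values of $s$, because $\alpha+|b|$ is comparable to $s$. Embeddings of a compact piece are stable under $C^1$ perturbations. Hence $(\alpha,b,\zeta)$ is an embedding of $\cC$ for small $s_0$, and so is $x=(E(\alpha),b,\zeta/\sqrt2)$.

In the coordinates $(\alpha,b,\zeta)$, the Hessian of a function $f$ with respect to $x$ is the quadratic form
\begin{equation}\label{hess}
D_x^2f=D^2_{(\alpha,b,\zeta)}f-\frac{E''(\alpha)}{E'(\alpha)}f_\alpha\,d\alpha^2,\qquad\frac{E''(\alpha)}{E'(\alpha)}=(2+o(1))\frac k\alpha.
\end{equation}
Let $\mathfrak g=s^{-2}(d\alpha^2+db^2)+s^{-3}|d\zeta|^2$. By Lemma \ref{model}, homogeneity and \eqref{alpha},
\begin{equation}\label{mono}
\partial_\alpha\phi_0\ge cs^{1/2}.
\end{equation}
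For the same reasons $D^2_{(\alpha,b,\zeta)}\phi_0$ is bounded in absolute value by $Cs^{3/2}\mathfrak g$, and is at most $-cs^{3/2}\mathfrak g$ on $\{d\alpha=0\}$. For $f=\phi_0$, the second term in the formula \eqref{hess} contributes at most $-cks^{-1/2}d\alpha^2$. As $k\to\infty$, it absorbs all entries involving $d\alpha$. Therefore, for small $s_0$,
\[
D^2_x\phi_0\le-cs^{3/2}\mathfrak g.
\]

The function $X=x_1$ is linear in $x$, and $E(b)=E(x_2)$ is convex for small $b>0$. So \eqref{Y} and \eqref{hess} give
\[
D_x^2(X+Y)\ge-Cks^{1/4}(X+Y)\mathfrak g.
\]
Where $\phi\ge0$ we have $\Lambda(X+Y)\le\phi_0\le s^{3/2}$. At such points
\[
D^2_x\phi\le-(c-Cks^{1/4})s^{3/2}\mathfrak g<0,
\]
provided $s_0$ is small, independently of $\Lambda$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}.}
We first check monotonicity. Since $X_b+Y_a=0$, the symmetric form $\sum_idx_i\,dy_i$ on the submanifold \eqref{param} equals
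\[
X_a\,da^2+Y_b\,db^2+(X_{z_1}da+Y_{z_1}db)\,dz_1+\tfrac12|dz|^2-\tfrac12(dw_{z_1})^2,
\]
where $dw_{z_1}=-X_{z_1}da+Y_{z_1}db+w_{z_1z_1}dz_1$. By \eqref{alpha},
\[
X_a\ge cE'(\alpha),\qquad |X_{z_1}|\le Cs^{-1/2}E'(\alpha).
\]
Thus $X_{z_1}^2=o(X_a)$ as $s\to0$. Likewise $Y_b>0$ and $Y_{z_1}^2=o(Y_b)$, while $w_{z_1z_1}=o(1)$. So the form is positive definite for small $s_0$.

Now fix $s_0$, and choose $\Lambda$ so large that $\phi<0$ on $\cC\cap\{s\ge s_0/2\}$. By Lemma \ref{model}, $\phi>0$ at all points $(a,b,0)$ with $a,b\ge0$ and $s>0$ small. Let $\cU$ be the component of $\{\phi>0\}$ which contains these points. Then $\overline{\cU}\setminus\{0\}$ lies in the interior of $\cC$. Put
\[
\Omega=x(\cU),\qquad\tO=y(\cU).
\]
Setting $x(0)=0$, we obtain a homeomorphism $x:\overline{\cU}\to\bO$. The set $\cU$ is symmetric in $a$ and $b$, and $y(a,b,z)$ is obtained from $x(b,a,z)$ by exchanging the first two components. So $\tO$ is the mirror image of $\Omega$, and it suffices to study $\Omega$.

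Near a point of $\partial\Omega\setminus\{0\}$, the function $\phi$ is uniformly concave in $x$. It vanishes at that point and takes positive values arbitrarily close to it. Hence $D_x\phi\ne0$ there, and $\partial\Omega\setminus\{0\}$ is smooth with positive principal curvatures. Also $\Omega\subset\{x_1>0\}$. Thus the connected open set $\Omega$ has a local supporting hyperplane at every boundary point. By Tietze's theorem \cite[Part IV]{V}, such a set is convex. It is strictly convex, as its boundary contains no segment.

The positive $a$-axis is mapped into the positive $x_1$-axis. So $re_1\in\Omega$ for small $r>0$, and near $0$ the boundary of $\Omega$ is the graph of a convex function $x_1=\psi(x_2,\dots,x_n)$. Away from the origin we have $\psi=E(\alpha_*)$, where $\alpha_*(b,\zeta)$ solves $\phi(\alpha_*,b,\zeta)=0$.

Since $X+Y=\cO(s^m)$ for every $m$, \eqref{mono} gives $\partial_\alpha\phi\ge cs^{1/2}$ for small $s$. Each derivative of $\phi$ in $(\alpha,b,\zeta)$ is bounded by a power of $1/s$. By implicit differentiation the same is true for $\alpha_*$. But $\alpha_*$ is comparable to $s$, and $E$ vanishes to infinite order at $0$ together with all its derivatives. So every derivative of $\psi$ tends to zero at the origin. Hence $\partial\Omega$ is of class $C^\infty$.

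The map $y\circ x^{-1}:\Omega\to\tO$ has a Lagrangian graph, so it is the gradient of a function $u$ on the convex domain $\Omega$. The first paragraph of the proof shows that $D^2u>0$. Since the graph is special Lagrangian, $F(D^2u)$ is constant modulo $\pi$, and hence constant. By Theorem \ref{t1}, $u=u^\infty$ up to an additive constant. The map $Du=y\circ x^{-1}$ extends to a homeomorphism of the closures which fixes $0$.

Finally, on the $a$-axis we have $A=a$. By \eqref{alpha}, at $x=re_1$,
\[
\frac{\partial u}{\partial x_1}=a=(1+o(1))\,\alpha=(1+o(1))\exp\big(-\sqrt{\log(1/r)}\,\big).
\]
This completes the proof. \qed

\end{document}
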